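# RECURRENT EPIDEMICS AND CONVERGENCE TO EQUILIBRIUM IN A HOST–PARASITE MODEL WITH COUNTABLY MANY TYPES

Claude

*Autonomous unpublished manuscript*

The Barbour–Kafetzaki model of parasitic infection is approximated, on finite time intervals, by an infinite system of differential equations. Above threshold, and when the mean transmission per parasite is less than $e$, this system has a unique endemic equilibrium with finite mean load. We show that the equilibrium need not describe the long-run behavior. If parasites are transmitted in clumps of large mean size $M$, it becomes unstable when $(R-1)\log M$ exceeds $\pi^2/2$, asymptotically, and in a wide parameter range small introductions of infection converge to a limit cycle. Under weak clumping, we prove global convergence to equilibrium. When the mean transmission is at most one, both kinds of behavior carry over to the stochastic model, for times of any polynomial order in the population size.

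*AMS subject classifications.* 92D30, 60J27, 34G20, 34C25.

*Key words and phrases.* Epidemic models, infinitely many types, global stability, limit cycle, long-time law of large numbers.

**1. Introduction.** The model of Barbour and Kafetzaki (1993), extended to include host mortality by Luchsinger (2001a, 2001b), classifies hosts by their parasite loads. Parasites are acquired in groups, and a host cannot be reinfected until it has lost all of them. The proportions of hosts with the various loads obey a law of large numbers, whose limit solves an infinite system of differential equations. Barbour and Luczak (2008, 2012) proved quantitative theorems of this kind for general classes of models. All of these approximations concern fixed time intervals.

The main use of such a limit is to predict the state of a population in which infection is established. The endemic equilibrium was found in the original papers, and the initial phase of an outbreak is well understood; see Barbour, Heesterbeek and Luchsinger (1996) and Barbour (2007). To our knowledge, however, it has remained open whether solutions converge to the equilibrium. Without that link, the law of large numbers does not show that the equilibrium describes an endemic population.

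We prove that convergence is false in general. The threshold and the equilibrium prevalence depend on the transmission law only through its mean, but the long-run behavior also depends on the mean size $M$ of a transmitted clump. With $R$ the reproduction ratio, the equilibrium is globally attractive when $(R-1)(1+\log M)$ is small, and for all $R>1$ for standard laws of mean at most one (Theorem 3.1). For large $M$, it loses linear stability at $(R-1)\log M=\pi^2/2$ (Theorem 3.2). For fixed $R$ and large $M$, there is an attracting cycle of recurrent epidemics, between which infection almost disappears (Theorem 3.3). Theorem 3.4 transfers the convergence and the cycle to a population of $N$ hosts, up to time $N^K$ for any $K$. The precise hypotheses are given in Section 3.

The oscillations have a simple explanation. A host that receives $M$ parasites is appreciably infectious for a time of order one, but is protected until its last parasite dies, at time $\log M+O(1)$. The model thus generates an almost fixed period of immunity. Such a period, when imposed as an assumption, is known to destabilize SIRS epidemics; see Hethcote, Stech and van den Driessche (1981) and Taylor and Carr (2009). The constant $\pi^2/2$ is that of the delayed logistic equation which Nakata (2018) obtains from the SIRS model. We also borrow the comparison of upper and lower limits from the theory of delay equations [Wright (1955)], and asymptotic pseudotrajectories from Benaïm and Hirsch (1996).

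The argument rests on separating the mean load from the shape of the load distribution. In Section 3, we show that the shape forgets its past at a rate that does not depend on $M$. Sections 4–7 prove the four theorems in turn, and Section 8 gives examples.

**2. The model.** The unit of time is the mean lifetime of a parasite. There are $N$ hosts, of which $X_N^j(t)$ carry $j$ parasites at time $t$. With $e(j)$ the $j$th coordinate vector, the transitions are, for $j\ge1$,

$$\xi\to\xi+e(j-1)-e(j)\quad\text{at rate } j\xi^j;$$
$$\xi\to\xi+e(0)-e(j)\quad\text{at rate }\kappa\xi^j;$$
$$\xi\to\xi+e(j)-e(0)\quad\text{at rate }\lambda\xi^0\sum_{i\ge1}N^{-1}\xi^ip_{ij}.$$

Here $p_{ij}:=\mathbf P[Y_1+\dots+Y_i=j]$, where the $Y_i$ are independent copies of a random variable $Y$ on $\mathbb Z_+$ with mean $\theta>0$ and finite variance. The original model has $\kappa=0$. The process $x_N:=N^{-1}X_N$ is approximated by the solution of

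$$\frac{dx^j}{dt}=(j+1)x^{j+1}-(j+\kappa)x^j+\lambda x^0\sum_{i\ge1}x^ip_{ij},\quad j\ge1;\qquad x^0=1-\sum_{j\ge1}x^j.\tag{2.1}$$

Let $\mathcal P$ be the set of probability vectors with $\|x\|_{11}:=\sum_j(j+1)|x^j|<\infty$, with the metric of this norm. Equation (2.1) defines a continuous semiflow $\Phi_t$ on $\mathcal P$ [Barbour and Luczak (2008), Lemma 3.4, Theorem 4.2 and Section 6.1]. Write

$$S:=x^0,\qquad I:=1-S,\qquad m:=\sum_jjx^j,\qquad c_*:=1+\kappa,\qquad R:=\lambda\theta/c_*.$$

We assume throughout that

$$R>1,\qquad c_*\log\theta<1.\tag{2.2}$$

There is then exactly one equilibrium $x_*\ne e(0)$ in $\mathcal P$, and its prevalence is $I_*=1-1/R$. This is due to Barbour and Kafetzaki (1993) and Luchsinger (2001b); a proof is included in Lemma 3.6. For $\kappa=0$, the second condition reads $\theta<e$, and for $\theta>e$ there is no endemic equilibrium in $\mathcal P$.

For $0<s\le1$, define

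$$\phi(s):=1-\mathbf E(1-s)^Y,\qquad\psi(s):=\frac{\phi(s)}{\theta s}\le1,\qquad M:=\mathbf E(Y\mid Y\ge1)=\frac{\theta}{\phi(1)}.$$

We use one or the other of the following conditions:

$$l\mapsto\log\phi(e^l)\ \text{ is concave on }(-\infty,0];\tag{2.3}$$

$$\phi(s)\ge\frac{\theta s}{1+Ms},\qquad0\le s\le1.\tag{2.4}$$

The first holds for the Poisson, binomial and negative binomial laws. The second holds if the clump size is no more variable than a geometric variable of the same mean. Finally, $H\ge1$ denotes any number such that $1-\psi(s)\le Hs$ for all $s$. One can always take $H=\mathbf EY^2/\theta$, and under (2.4) one can take $H=M$.

**3. The differential equations.** Our first theorem gives conditions under which the equilibrium is the long-run state.

THEOREM 3.1. *Suppose that one of the following holds:*

(a) *$\theta\le1$, (2.3) is satisfied, and either $M\le2$ or $\kappa\ge1$;*

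(b) *$(R-1)(1+\log H)\le c_0$, for a certain $c_0>0$ depending only on $\theta$ and $\kappa$.*

*Then $\Phi_t(x)\to x_*$ for every $x\in\mathcal P\setminus\{e(0)\}$, uniformly on compact subsets of this set.*

The next theorem shows that the order of the bound in (b) cannot be improved.

THEOREM 3.2. *Let $\kappa=0$, $\theta<e$ and $\epsilon>0$. There is an $M_0(\theta,\epsilon)$ such that the following holds whenever (2.4) is satisfied, $M\ge M_0$ and $1<R\le1/\epsilon$. The linearization of (2.1) at $x_*$ has an eigenvalue with positive real part if $(R-1)\log M\ge\pi^2/2+\epsilon$, and has none if $(R-1)\log M\le\pi^2/2-\epsilon$.*

In particular, for every $\theta<e$ and $R>1$, there are transmission laws for which $x_*$ is linearly unstable. Our main result describes what solutions do instead.

THEOREM 3.3. *Let $\kappa=0$, $R>1$ and $R\log\theta<1$; thus any $R>1$ is allowed if $\theta\le1$. There are positive constants $M_0,\varepsilon_0,\omega,\delta_1$, depending only on $\theta$ and $R$, such that, if (2.4) holds and $M\ge M_0$, then (2.1) has a periodic solution $\bar x$ with the following properties.*

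(i) *Its prevalence satisfies $I_{\min}\le M^{-\delta_1}$ and $I_{\max}\ge1-1/R+\omega$. As $M\to\infty$, its period satisfies*
$$P\sim\frac{RI_{\max}}{R-1}\log M.$$

(ii) *If $0<I(0)\le\varepsilon_0$ and no host initially has more than $M$ parasites, then $\|x(t)-\bar x(t+t_0)\|_{11}\to0$ for some $t_0$. The same is true if $x(0)=(1-\epsilon)e(0)+\epsilon x'$, where $x'\neq e(0)$ is any distribution with finite variance and $\epsilon>0$ is small enough.*

The last theorem returns to the stochastic model.

THEOREM 3.4. *Suppose that $\theta\le1$ and that $Y$ has moments of all orders. Let the initial states be deterministic, with $x_N(0)\to x(0)\neq e(0)$ in $\mathcal P$ and $\sup_N\sum_jj^qx_N^j(0)<\infty$ for every $q$. Fix any $K<\infty$.*

(i) *Under the conditions of Theorem 3.1, $\sup_{0\le t\le N^K}\|x_N(t)-x(t)\|_{11}\to0$ in probability.*

(ii) *Under the conditions of Theorem 3.3, if $x(t)$ approaches the orbit of $\bar x$, then for each $\epsilon>0$ there is a $T$ such that*
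$$\mathbf P\Big[\sup_{T\le t\le N^K}\ \inf_{t'}\ \sup_{0\le r\le P}\|x_N(t+r)-\bar x(t'+r)\|_{11}>\epsilon\Big]\to0.$$

The proofs use the transform $u(t,s):=\sum_jx^j(t)\{1-(1-s)^j\}$. It is increasing and concave in $s$, with $u(t,1)=I(t)$ and $\partial_su(t,0)=m(t)$. Equation (2.1) becomes

$$\partial_tu=-s\,\partial_su-\kappa u+A,\qquad A(t,s):=\lambda S(t)\,u(t,\phi(s)),\tag{3.1}$$

or, in integrated form,

$$u(t,s)=e^{-\kappa t}u(0,se^{-t})+\int_0^te^{-\kappa(t-r)}A(r,se^{-(t-r)})\,dr.\tag{3.2}$$

For $m>0$, define the *shape*

$$h(s):=\frac{u(s)}{ms}=\frac1s\int_0^s\mathbf E(1-r)^{J-1}\,dr,\qquad\text{where }\ \mathbf P[J=j]=\frac{jx^j}{m}.$$

A shape is nonincreasing, with $h(0+)=1$. By the continuity theorem for generating functions, a pointwise limit $h$ of shapes with $h(0+)=1$ is a shape, and the laws of $J$ then converge in total variation. Convergence in $\mathcal P\setminus\{e(0)\}$ is therefore equivalent to convergence of $m$ together with pointwise convergence of $h$. Writing $c(t):=\lambda\theta S(t)$ and $\mathcal Df:=\psi\cdot(f\circ\phi)-f$, we obtain from (3.1) and (3.2) that

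$$\frac{d}{dt}\log m=c-c_*,\qquad\partial_th=-s\,\partial_sh+c\,\mathcal Dh.\tag{3.3}$$

Given $\bar c\ge c_*$ with $\bar c\log\theta<1$, choose $\alpha\in(0,1]$ such that

$$\gamma:=\alpha-\bar c(\theta^\alpha-1)^+>0,$$

and set

$$\|f\|_\alpha:=\sup_{0<s\le1}\frac{|f(s)|}{(Hs)^\alpha},\qquad G:=\|1-h\|_\alpha,\qquad B:=2\bar c/\gamma.$$

Since $1-h(s)\le\min\{1,s\mathbf EJ\}$, we have $G\le(\mathbf EJ/H)^\alpha$. Similarly, $\|1-\psi\|_\alpha\le1$. In Sections 3–6, constants $C$ depend only on $\theta$, $\kappa$ and $\bar c$.

For fixed $t$ and a bounded rate function $\varrho$, let $(\sigma_r,\,0\le r\le t)$ be the Markov process which starts at $s$, satisfies $\dot\sigma=-\sigma$ between jumps, and jumps from $\sigma$ to $\phi(\sigma)$ at rate $\varrho(t-r,\sigma)$. Because $\phi(s)\le\theta s$,

$$\mathbf E\sigma_r^\alpha\le s^\alpha e^{-\gamma r}\qquad\text{if }\theta\le1\text{ or }\varrho\le\bar c.\tag{3.4}$$

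LEMMA 3.5. *Suppose that $0\le c(t)\le\bar c$ for all $t$.*

(i) *If $f$ is a bounded solution of $\partial_tf=-s\,\partial_sf+c\,\mathcal Df+g$, then*
$$\|f(t)\|_\alpha\le e^{-\gamma t}\|f(0)\|_\alpha+\int_0^te^{-\gamma(t-r)}\|g(r)\|_\alpha\,dr.$$

(ii) *$G(t)\le e^{-\gamma t}G(0)+(1-e^{-\gamma t})B/2$.*

(iii) *If $G(0)\le B$, then $\|\mathcal Dh\|_\alpha+\|\partial_th\|_\alpha\le C$, and $h(t,s)\ge h_0$ whenever $Hs\le\theta$, for a constant $h_0>0$. For any second solution with $\tilde c\le\bar c$,*
$$\|h(t)-\tilde h(t)\|_\alpha\le e^{-\gamma t}\|h(0)-\tilde h(0)\|_\alpha+C\int_0^te^{-\gamma(t-r)}|c(r)-\tilde c(r)|\,dr.\tag{3.5}$$

PROOF. Take $\varrho(t,s)=c(t)$, and let $\Psi_r\le1$ be the product of the values $\psi(\sigma_{r'-})$ over the jump times $r'\le r$. The Feynman–Kac formula gives

$$f(t,s)=\mathbf E\{\Psi_tf(0,\sigma_t)\}+\int_0^t\mathbf E\{\Psi_r\,g(t-r,\sigma_r)\}\,dr,\tag{3.6}$$

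and (i) follows from (3.4). Part (ii) is the case $f=1-h$, $g=c(1-\psi)$.

For (iii), we have $\|\mathcal Dh\|_\alpha\le1+(1+\theta^\alpha)G$. The function $q(s):=1-\mathbf E(1-s)^{J-1}$ is nonnegative and concave, and $1-h(s)$ is its average over $[0,s]$. Hence $0\le-s\,\partial_sh=q-(1-h)\le1-h$, which bounds $\|\partial_th\|_\alpha$. Next, $h(s)\ge1/2$ for $Hs\le(2B)^{-1/\alpha}$, and $sh(s)$ is increasing. We can thus take $h_0:=\frac12\min\{1,(2B)^{-1/\alpha}/\theta\}$. Finally, (3.5) is (i) for $f=\tilde h-h$, with rate $\tilde c$ and $g=(\tilde c-c)\mathcal Dh$. □

LEMMA 3.6. *There is a unique equilibrium $x_*\in\mathcal P\setminus\{e(0)\}$. Its shape satisfies $\|1-h_*\|_\alpha\le c_*/\gamma$. Under (2.3), $\log u_*(e^l)$ is concave in $l$.*

PROOF. By (3.3), a point is an equilibrium exactly when $c=c_*$ and $h=\mathcal Th$, where

$$\mathcal Th(s):=c_*\int_0^\infty e^{-c_*r}\psi(se^{-r})\,h(\phi(se^{-r}))\,dr.$$

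In terms of $w(s)=sh(s)$, this is the map

$$w\mapsto\frac{c_*}{\theta}\int_0^\infty e^{-\kappa r}w(\phi(se^{-r}))\,dr,\tag{3.7}$$

so that $\mathcal T$ takes shapes to shapes. Its Lipschitz constant for $\|\cdot\|_\alpha$ is at most $c_*\theta^\alpha/(c_*+\alpha)\le1-\gamma/(c_*+\alpha)$, and $\|\mathcal T1-1\|_\alpha\le c_*/(c_*+\alpha)$. Hence $\mathcal T^k1$ converges to a shape $h_*$ obeying the stated bound, and we set $m_*:=I_*/h_*(1)$. The difference of two stationary shapes is bounded and tends to zero as $s\to0$, so it vanishes by (3.4) and (3.6).

Under (2.3), composition with $\phi$ preserves the class of increasing functions that are log-concave in $\log s$. So does the integration in (3.7), because marginals of log-concave functions are log-concave [Prékopa (1973)]. The class contains $w(s)=s$ and is closed under pointwise limits. □

**4. Convergence to equilibrium.** In this section we prove Theorem 3.1. Fix a compact set $\mathcal K\subset\mathcal P\setminus\{e(0)\}$. All limits as $t\to\infty$ are uniform over $x(0)\in\mathcal K$; in particular, $\overline{\lim}$ stands for $\limsup_t\sup_{\mathcal K}$, and $\underline{\lim}$ is defined analogously.

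In case (a), take $\bar c=Rc_*$. In case (b), fix $R_1>1$ with $R_1c_*\log\theta<1$, take $\bar c=R_1c_*$, and require that $c_0\le R_1-1$. In both cases $c\le\bar c$. Define

$$\eta:=\log(m/m_*),\qquad y:=\log(I/I_*),\qquad\beta:=c-c_*,\qquad\varepsilon:=(R-1)c_*.$$

Then

$$\eta'=\beta=\varepsilon(1-e^y),\qquad-c_*\le\beta\le\varepsilon.\tag{4.1}$$

Put $Q(s):=u_*(\phi(s))/\{\theta u_*(s)\}=\psi(s)h_*(\phi(s))/h_*(s)$. The stationary form of (3.1) gives

$$c_*Q(s)=\kappa+su_*'(s)/u_*(s).\tag{4.2}$$

Thus $Q\le1$, by concavity. Also $1-Q\le1-\psi\cdot(h_*\circ\phi)\le C(Hs)^\alpha$, by Lemma 3.6.

The key step is to reduce the infinite system to a scalar equation with memory.

LEMMA 4.1. *We have*
$$y(t)=\eta(t)-\int_0^tk(t,r)\beta(t-r)\,dr+o(1),\tag{4.3}$$
*where $0\le k(t,r)\le\bar k(r):=\min\{1,CH^\alpha e^{-\gamma r}\}$. In case (a), $k(t,r)$ is nonincreasing in $r$, and $k(t,0)=k_0:=1-Q(1)<1/2$.*

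PROOF. Let $v:=\log(h/h_*)$ and $Q_t(s):=u(t,\phi(s))/\{\theta u(t,s)\}$. By (3.3),

$$\partial_tv=-s\,\partial_sv+c(Q_t-Q)-\beta(1-Q).$$

Now $\log Q_t-\log Q=v\circ\phi-v$. Hence $Q_t-Q=\Lambda\cdot(v\circ\phi-v)$, where $\Lambda(t,s)$ lies between $Q_t(s)$ and $Q(s)$. By concavity of $u$, both of these are at most $\max\{1,1/\theta\}$. So (3.4) applies with $\varrho=c\Lambda$, and

$$v(t,s)=\mathbf Ev(0,\sigma_t)-\int_0^t\mathbf E\{1-Q(\sigma_r)\}\,\beta(t-r)\,dr.\tag{4.4}$$

On $\mathcal K$, the functions $v(0,\cdot)$ are uniformly bounded and tend to zero uniformly as $s\to0$. The first term is therefore $o(1)$. Since $y=\eta+v(t,1)$, we obtain (4.3) with $k(t,r):=\mathbf E\{1-Q(\sigma_r)\}$ and $\sigma_0=1$. The bound on $k$ follows from (3.4).

In case (a), $\phi(s)\le s$, so the paths of $\sigma$ are decreasing. By (4.2) and Lemma 3.6, $Q$ is nonincreasing. Hence $k(t,\cdot)$ is nonincreasing.

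It remains to show that $Q(1)>1/2$. If $\kappa\ge1$, this follows from (4.2), since $u_*'(1)=x_*^1>0$; indeed, at equilibrium $x^j=0$ forces $x^{j+1}=0$. If $M\le2$, concavity gives $Q(1)\ge\phi(1)/\theta=1/M$. When $M=2$ we have $\phi(1)<1$, so this inequality is strict unless $u_*$ is linear, in which case $Q\equiv1$ by (4.2). □

PROOF OF THEOREM 3.1. We use the following consequence of (4.1). If $y=q(\eta-p)$ for a constant $q>0$ and a function $p$, then

$$\underline{\lim}\,p\le\underline{\lim}\,\eta\le\overline{\lim}\,\eta\le\overline{\lim}\,p.\tag{4.5}$$

Indeed, $\eta$ is bounded over $\mathcal K$ at each fixed time. At large times, it decreases at a rate bounded away from zero whenever it exceeds $\overline{\lim}\,p$ by a fixed amount. The lower bound is symmetric.

Choose $\Gamma=C(1+\log H)$ so that $\int_0^\infty\bar k\le\Gamma$ and $\int_\Gamma^\infty\bar k\le1$, and write $\beta_\pm:=\overline{\lim}\,\beta^\pm$. By (4.3) and (4.5),

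$$-\Gamma\beta_-\le\underline{\lim}\,\eta\le\overline{\lim}\,\eta\le\Gamma\beta_+,\qquad\overline{\lim}\,|y|\le\Gamma(\beta_++\beta_-)<\infty.\tag{4.6}$$

In case (a), integration by parts in (4.3) gives

$$y(t)=(1-k_0)\eta(t)+\int_0^t\eta(t-r)\{-d_rk(t,r)\}+o(1).$$

The measure $-d_rk$ is nonnegative, has total mass at most $k_0$, and has mass at most $\bar k(r)$ beyond $r$. Hence (4.5) yields

$$\overline{\lim}\,|\eta|\le\frac{k_0}{1-k_0}\,\overline{\lim}\,|\eta|.$$

Since $k_0<1/2$ and $\eta$ is bounded, $\eta\to0$. Therefore $y\to0$ and $\beta\to0$.

In case (b), choose $c_0$ so small that $2\Gamma\varepsilon e^{1+c_*}<1$. Rewrite (4.3) as

$$y(t)=\eta(t-\Gamma)+\int_0^\Gamma(1-k)\beta(t-r)\,dr-\int_\Gamma^tk\beta(t-r)\,dr+o(1).$$

With (4.1) and (4.6), this gives $\overline{\lim}\,y\le2\Gamma\varepsilon+c_*<1+c_*$. So eventually $|\beta|\le\varepsilon e^{1+c_*}|y|$, and (4.6) implies that

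$$\overline{\lim}\,|y|\le2\Gamma\varepsilon e^{1+c_*}\,\overline{\lim}\,|y|.$$

Once more $y$, $\beta$ and $\eta$ tend to zero.

In both cases, (4.4) now shows that $h(t,s)\to h_*(s)$ for each $s$. Since also $m\to m_*$, the theorem follows. □

**5. The stability threshold.** In this section and the next, $\kappa=0$, (2.4) holds and $H=M$. Put

$$L:=\log M,\qquad n:=m/M,\qquad\chi(s):=\phi(s)/\phi(1).$$

Then $M\phi(s)\le\theta$, and

$$\frac{Ms}{1+Ms}\le\chi(s)\le\min\{1,Ms\},\qquad A(t,s)=c\,n\,\chi(s)\,h(t,\phi(s)).\tag{5.1}$$

If $G\le B$, it follows from Lemma 3.5(iii) and the monotonicity of $h$ that

$$h_0cn\le A(t,1)\le cn,\qquad\chi(s)A(t,1)\le A(t,s)\le cn\chi(s).\tag{5.2}$$

PROOF OF THEOREM 3.2. Take $\bar c=1$, so that the constants depend only on $\theta$. Let $\mathcal L$ be the linear operator on sequences $(\xi^j,\,j\ge1)$ obtained by fixing $x^0=1/R$ in (2.1). It generates a positive semigroup that preserves $\sum_jj\xi^j$. Every $z$ with $\operatorname{Re}z>0$ is therefore in its resolvent set.

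The linearization of (2.1) is $\xi\mapsto\mathcal L\xi-R(\sum_j\xi^j)\iota$, where $\iota^j:=\theta^{-1}\sum_ix_*^ip_{ij}$ has transform $A_*=\theta^{-1}u_*\circ\phi$. Let $w_z$ be the transform of $(z-\mathcal L)^{-1}\iota$. Then $z$ is an eigenvalue if and only if

$$1+Rw_z(1)=0.\tag{5.3}$$

Let $U_t$ be the solution operator of $\partial_tf=-s\,\partial_sf+\mathcal Df$. Since $A_*=m_*s(h_*+\mathcal Dh_*)$ and $U_th_*=h_*$, we have

$$w_z(s)=m_*s\{h_*(s)/z+f_z(s)\},\qquad f_z:=\int_0^\infty e^{-zt}U_t\mathcal Dh_*\,dt.$$

By Lemma 3.5, $f_z$ is analytic in $\operatorname{Re}z>-\gamma/2$, with $\|f_z\|_\alpha\le C$ there. It solves $zf_z=-sf_z'+\mathcal Df_z+\mathcal Dh_*$, so that also $\|sf_z'\|_\alpha\le C$ if $|z|\le1$.

Integrating the equation $zw_z=-sw_z'+\theta^{-1}w_z\circ\phi+A_*$ gives

$$w_z(1)=\Big(1+\frac1z\Big)\int_0^\infty e^{-zr}A_*(e^{-r})\,dr+n_*\int_0^\infty e^{-zr}F_z(r)\,dr,\tag{5.4}$$

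where $F_z(r):=\chi(e^{-r})f_z(\phi(e^{-r}))$. This formula continues $zw_z(1)$ analytically to $\operatorname{Re}z>-\gamma/2$.

Let $T$ be the duration of an infection in equilibrium, so that $\mathbf P[T>r]=A_*(e^{-r})/A_*(1)$. By (5.1) and (5.2), $\mathbf P[|T-L|>r]\le Ce^{-r}$. Hence

$$\ell:=\mathbf ET=L+O(1),\qquad I_*=A_*(1)\ell,\qquad n_*\le CI_*/\ell.$$

Write $z=\zeta/\ell$ and $a:=(R-1)\ell$, and let $\zeta$ range over a bounded set. Then $\mathbf Ee^{-zT}=e^{-\zeta}+O(|z|^2)$, and the first integral in (5.4) equals

$$\frac{I_*}{\zeta}\{1-e^{-\zeta}+O(|z|^2)\}.$$

For the second integral, we claim that $|F_z(r)-F_z(0)\mathbf 1_{\{r<L\}}|\le Ce^{-|r-L|}$. For $r\ge L$, this follows from $\chi(s)\le Ms$. For $r<L$ and $s=e^{-r}$, the bound on $sf_z'$ gives

$$|f_z(\phi(s))-f_z(\phi(1))|\le C\log\{1/\chi(s)\}\le C/(Ms),$$

and also $1-\chi(s)\le1/(Ms)$. The second integral is thus $F_z(0)(1-e^{-\zeta})/z+O(1)$, with $|F_z(0)|\le C$. Since $RI_*=R-1$, we conclude that

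$$\zeta\{1+Rw_z(1)\}=\zeta+a\Big\{\frac{1-e^{-\zeta}}{\zeta}\,\big(1+O(L^{-1})\big)+O(L^{-2})\Big\},\tag{5.5}$$

uniformly for bounded $\zeta$.

It is enough to consider sequences along which $M\to\infty$ and $a\to a_\infty\in[0,\infty]$.

If $\pi^2/2<a_\infty<\infty$, then Lemma A.1 and Hurwitz's theorem give a zero of (5.5) with positive real part.

If $a_\infty=\infty$, put $\zeta=2\pi i+\zeta'/a$. Because $a=O(L)$, the right-hand side of (5.5) converges to $2\pi i+\zeta'/(2\pi i)$, locally uniformly in $\zeta'$. There is therefore a zero with $\zeta'\to4\pi^2$, and it has $\operatorname{Re}\zeta>0$.

If $a_\infty<\pi^2/2$, then $R\to1$. For $\operatorname{Re}z>0$, (5.4) gives $|Rw_z(1)|\le a/|\zeta|+C(R-1)$. Any solution of (5.3) thus has $|\zeta|\le2a$ for large $M$, and (5.5) applies. If $a_\infty>0$, such solutions are excluded by Lemma A.1. If $a_\infty=0$, (5.5) would give $\zeta=-a(1+o(1))$, which has negative real part. □

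**6. The limit cycle.** We now prove Theorem 3.3. Take $\bar c=R$, so that the constants depend only on $\theta$ and $R$, and suppose that $M$ is large. By (3.3),

$$(\log n)'=RS-1\in[-1,R-1].$$

Define

$$Z(t):=\int_0^tA(r,1)\,dr,\qquad W(t):=Me^{-t}+\int_0^tn(r)\min\{1,Me^{-(t-r)}\}\,dr.$$

Thus $Z$ is the cumulative incidence. For a constant $\varepsilon_0\le1$ to be chosen, let

$$\mathcal U:=\{x\in\mathcal P:\ 0<n\le\varepsilon_0,\ I\le\varepsilon_0,\ G\le B\}.$$

If $x(0)\in\mathcal U$, then $G\le B$ at all times and $u(0,s)\le Ms$. Hence (3.2), (5.1) and (5.2) give

$$\int_0^tA(r,1)(1-e^{t-r-L})^+\,dr\le I(t)\le\min\{I(0)+Z(t),\,RW(t)\}.\tag{6.1}$$

The first lemma follows a solution through one epidemic and the lull after it.

LEMMA 6.1. *There are positive constants $\varepsilon_0\le n_1\le1$, $\omega$ and $\delta=\omega/2$ with the following property. For $x(0)\in\mathcal U$, let $\tau_1$ be the first time at which $n=n_1$, and let $\tau_2$ be the first time after $\tau_1+L$ at which $n=M^{-\delta}$. Then $n(\tau_1+L)\le CM^{-2\delta}$ and $(1+\delta/R)L\le\tau_2-\tau_1\le CL$. Moreover,*

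$$n(t)\le C(e^{-\omega|t-\tau_1|}+M^{-\delta}),\qquad0\le t\le\tau_2+2;\tag{6.2}$$
$$I(t)\ge1-1/R+\omega,\qquad\tau_1+C\le t\le\tau_1+L-C;\tag{6.3}$$
$$W(t)\le C(e^{-\omega(t-\tau_1-L)}+LM^{-\delta}),\qquad\tau_1+L\le t\le\tau_2+2.\tag{6.4}$$

PROOF. Put $I_1:=(R-1)/(2R)$ and $n_1:=(R-1)I_1/(4R)$, and require that $\varepsilon_0\le n_1$. As long as $I\le I_1$ and $n\le n_1$, we have $(\log n)'\ge(R-1)/2$. During this time,

$$Z(t)\le R\int_0^tn(r)\,dr\le\frac{2R}{R-1}\,n(t)\le I_1/2,$$

and so $I\le3I_1/4$, by (6.1). It follows that $\tau_1<\infty$, and that

$$\max\{n(t),Z(t)\}\le e^{-(R-1)(\tau_1-t)/2},\qquad t\le\tau_1.\tag{6.5}$$

Next, let $T_1\ge1$ and $\tau_1\le t\le\tau_1+L-2T_1$. Keeping only $r\ge\tau_1-T_1$ in the lower bound of (6.1), and using (6.5), we find that

$$-I(0)\le Z(t)-I(t)\le2e^{-T_1}+e^{-(R-1)T_1/2}.\tag{6.6}$$

Set $T:=4e/(h_0n_1)$ and $\omega_1:=1/(3RT)$. Choose $T_1$ large and $\varepsilon_0$ small, so that (6.6) gives $|Z-I|\le\omega_1$.

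Suppose that $Z(\tau_1+T)\le1-1/R+2\omega_1$. Then $RS\ge1-1/T\ge1/2$ on $[\tau_1,\tau_1+T]$, and hence $n\ge n_1/e$ there. By (5.2), this implies $Z(\tau_1+T)\ge h_0n_1T/(2e)=2$, a contradiction.

Since $Z$ is increasing, we deduce that $I\ge1-1/R+\omega_1$ on $[\tau_1+T,\tau_1+L-2T_1]$. On this interval, $(\log n)'\le-\omega_1$. With $\omega:=\min\{\omega_1,(R-1)/2,1/2\}$, this proves (6.3). Together with (6.5), it also gives $n(t)\le Ce^{-\omega|t-\tau_1|}$ for $t\le\tau_1+L$.

In particular, $n(\tau_1+L)\le CM^{-2\delta}$. The lower bound on $\tau_2-\tau_1$, and (6.2), now follow from $(\log n)'\le R-1$. For $t=\tau_1+L+v$ with $v\ge0$ and $t\le\tau_2+2$, (6.2) gives

$$W(t)\le e^{-v}+C\int_{-\infty}^\infty e^{-\omega|r|}\min\{1,e^{r-v}\}\,dr+CM^{-\delta}(L+1),$$

which implies (6.4). By (6.1), we thus have $(\log n)'\ge(R-1)/2$ for $\tau_1+L+C\le t\le\tau_2+2$. Since $n(\tau_1+L)\ge n_1/M$ and $(\log n)'\ge-1$, it follows that $\tau_2-\tau_1\le CL$. □

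With $\rho:=\delta/(2R)$, the lemma gives a constant $\delta_1>0$ such that

$$I(t)\le RW(t)\le M^{-\delta_1},\qquad\tau_2-\rho L\le t\le\tau_2+2.\tag{6.7}$$

Hence $\Pi:x(0)\mapsto x(\tau_2)$ maps $\mathcal U$ into the set $\Sigma:=\{x\in\mathcal U:n=M^{-\delta}\}$. Define

$$d(x,\tilde x):=\|u-\tilde u\|_\infty+\|h-\tilde h\|_\alpha.$$

On $\Sigma$, the mean $m$ is fixed, so that $h$ is linear in $x$. Thus $\Sigma$ is convex, and $d$ is induced by a norm. By the continuity theorem for shapes, $(\Sigma,d)$ is complete, and $d$-convergence in $\Sigma$ implies convergence in $\mathcal P$.

LEMMA 6.2. *On $(\Sigma,d)$, the map $\Pi$ has Lipschitz constant at most $1/2$, and $\tau_2$ is Lipschitz.*

PROOF. By convexity, it is enough to compare a fixed $x(0)\in\Sigma$ with points $\tilde x(0)\in\Sigma$ sufficiently close to it. Write $d_0$ for their distance. The crossings defining $\tau_1$ and $\tau_2$ are transversal. By continuity of the semiflow, we may therefore suppose that $|\tilde\tau_2-\tau_2|\le1$, and that $\tilde n\le2n$ on $[0,\tau_2+2]$. By (6.5), $\tau_1\le CL$. Hence $\tau_2\le CL$, and $\int_0^{\tau_2+2}n\le C$ by (6.2).

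Define

$$\Delta_1:=\|u-\tilde u\|_\infty,\qquad\Delta_2:=|\log n-\log\tilde n|+\|h-\tilde h\|_\alpha.$$

Since $|S-\tilde S|\le\Delta_1$, the formula for $A$ in (5.1) gives

$$|A-\tilde A|(r,s)\le Cn(r)\min\{1,Ms\}\,(\Delta_1+\Delta_2)(r).\tag{6.8}$$

From (3.2), (3.3) and (3.5), it follows that

$$\Delta_1(t)\le\Delta_1(0)+C\int_0^tn(\Delta_1+\Delta_2),\qquad\Delta_2(t)\le\Delta_2(0)+C\int_0^t\Delta_1.$$

Apply Gronwall's inequality to $\Delta_1+L^{-1/2}\Delta_2$. The coefficient is $C(L^{-1/2}+L^{1/2}n)$, whose integral is at most $C\sqrt L$. Therefore

$$\Delta_1+\Delta_2\le e^{C\sqrt L}d_0\qquad\text{on }[0,\tau_2+2].\tag{6.9}$$

We now show that this growth is outweighed by contraction at the end of the cycle. For $t\ge L$, we have $|u-\tilde u|(0,se^{-t})\le Me^{-t}d_0$. So (3.2), (6.8) and (6.9) give

$$\Delta_1(t)\le CW(t)e^{C\sqrt L}d_0,\qquad L\le t\le\tau_2+2.$$

Using (6.7), and then (3.5) on $[\tau_2-\rho L,\tau_2]$, we obtain

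$$d(x(\tau_2),\tilde x(\tau_2))\le C(M^{-\delta_1}+M^{-\gamma\rho})e^{C\sqrt L}d_0.\tag{6.10}$$

It remains to allow for the difference $\Delta:=|\tilde\tau_2-\tau_2|$ between the return times. We have $\tilde n(\tilde\tau_2)=n(\tau_2)$, and $(\log\tilde n)'\ge(R-1)/2$ between these times. Hence

$$\Delta\le C\Delta_2(\tau_2)\le Ce^{C\sqrt L}d_0,$$

which proves the assertion about $\tau_2$.

By (3.1) and concavity, $|\partial_t\tilde u|\le(1+\lambda)\tilde I$. This is at most $CM^{-\delta_1}$ on $[\tilde\tau_2-\rho L,\tilde\tau_2+2]$. Now apply (3.5) to the two solutions $\tilde x(\cdot)$ and $\tilde x(\cdot+\Delta)$, on the interval $[\tilde\tau_2-\rho L,\tau_2\wedge\tilde\tau_2]$. Their shapes initially differ by at most $C\Delta$, by Lemma 3.5(iii), and their rates $c$ differ by at most $CM^{-\delta_1}\Delta$. It follows that

$$d(\tilde x(\tau_2),\tilde x(\tilde\tau_2))\le C(M^{-\delta_1}+M^{-\gamma\rho})\Delta.$$

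Adding this to (6.10) bounds the distance between the images under $\Pi$ by $C(M^{-\delta_1}+M^{-\gamma\rho})e^{C\sqrt L}d_0$. Since $L=\log M$, this is less than $d_0/2$ for large $M$. □

PROOF OF THEOREM 3.3. By Lemma 6.2, $\Pi$ has a unique fixed point in $\Sigma$. The solution $\bar x$ through it is periodic, with period $P=\tau_2$. The bounds on $I_{\min}$ and $I_{\max}$ are (6.7) and (6.3).

On this orbit, $I(0)=o(1)$ as $M\to\infty$. By (6.1), (6.4) and (6.5), $I=o(1)$ on the part of $[0,P]$ outside $[\tau_1-\sqrt L,\tau_1+L+\sqrt L]$. By (6.2), and by (6.6) with $T_1=\sqrt L$, we have $I=Z(P)+o(1)$ on $[\tau_1+\sqrt L,\tau_1+L-2\sqrt L]$. As $I\le I(0)+Z(P)$ throughout, it follows that $I_{\max}=Z(P)+o(1)$. Periodicity of $n$ gives $\int_0^P(RS-1)\,dt=0$, and hence

$$(1-1/R)P=\int_0^PI\,dt=(I_{\max}+o(1))L.$$

This proves (i).

Now let $x(0)\in\mathcal U$. Its images under $\Pi^k$ converge geometrically to the fixed point. Since $\tau_2$ is Lipschitz, the $k$th return time minus $kP$ also converges. Continuity of the semiflow then gives $\|x(t)-\bar x(t+t_0)\|_{11}\to0$ for some $t_0$.

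If no load exceeds $M$, then $n\le I$ and $G\le1$, so the first kind of initial condition in (ii) belongs to $\mathcal U$. For the second kind, $G(0)$ is finite and does not depend on $\epsilon$. By Lemma 3.5(ii), $G(t_1)\le B$ at some time $t_1$ that does not depend on $\epsilon$. Both $I(t_1)$ and $n(t_1)$ are at most $m(0)e^{Rt_1}$, so that $x(t_1)\in\mathcal U$ for small $\epsilon$. □

**7. The long-time approximation.** Suppose that the hypotheses of Theorem 3.4 hold, and write $V_p(x):=\sum_jj^px^j$.

LEMMA 7.1. *There are $p>2$ and $b<\infty$ such that, with $\mathcal V:=\{x\in\mathcal P:V_p(x)\le b\}$, the following hold for any $K$ and $T$. With probability tending to one, $x_N(t)\in\mathcal V$ for all $t\le N^K+T$. Furthermore,*
$$\sup_{0\le t\le N^K}\ \sup_{0\le r\le T}\|x_N(t+r)-\Phi_r(x_N(t))\|_{11}\to0\quad\text{in probability}.$$

PROOF. Let $\mathcal A$ be the generator of $x_N$. Since $\theta\le1$, we have $\mathbf E(Y_1+\dots+Y_j)^p\le j^p+C_pj^{p-1}$. For every integer $p\ge\lambda+2$, it follows that

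$$\mathcal AV_p\le(\lambda-p)V_p+C_p'V_{p-1}\le C_p''-V_p.\tag{7.1}$$

By localization and Fatou's lemma, $\sup_{N,t}\mathbf EV_q(x_N(t))<\infty$ for every $q$.

Fix one such $p$, and let $\mathcal M$ be the Dynkin martingale of $V_p(x_N)$. From the transition rates, the sum of the $k$th absolute powers of its jumps has intensity at most $C_kN^{1-k}V_{pk}(x_N)$. We use Kunita's inequality [Applebaum (2009), Theorem 4.4.23]: for a compensated jump martingale starting at zero, and for $q\ge1$,

$$\mathbf E\sup|\mathcal M|^{2q}\le C_q\Big\{\mathbf E\langle\mathcal M\rangle^q+\mathbf E\sum|\Delta\mathcal M|^{2q}\Big\}.$$

Since $V_{2p}^q\le V_{2pq}$, this gives

$$\mathbf E\sup_{0\le r\le1}|\mathcal M(t+r)-\mathcal M(t)|^{2q}=O(N^{-q}),$$

uniformly in $t$. The same bound holds for the martingale of each fixed coordinate $x_N^j$, whose jumps have size $1/N$ and occur at rate $O(N)$.

Take $q>2K$ and use a union bound. With probability tending to one, any fixed finite collection of these martingales oscillates by at most $N^{-1/4}$ on every unit interval up to time $N^K+T$. On this event, (7.1) gives

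$$V_p(x_N(t))\le V_p(x_N(0))+C_p''+\int_0^te^{-(t-r)}\,d\mathcal M(r)\le b,$$

the integral being bounded by integration by parts.

For the second assertion, note that $\mathcal V$ is compact in $\mathcal P$, and that each right-hand side in (2.1) is bounded and continuous on $\mathcal V$. Consider any sequence of paths $y_k:[0,T]\to\mathcal V$ such that $y_k$ satisfies the first $k$ equations of (2.1), in integrated form, to within $1/k$. By the Arzelà–Ascoli argument, every subsequence has a further subsequence converging uniformly to a solution of (2.1) in $\mathcal V$. The transform of this solution satisfies (3.2), which determines it from its initial value, by Gronwall's inequality in the supremum norm. Hence $\sup_{r\le T}\|y_k(r)-\Phi_r(y_k(0))\|_{11}\to0$. Together with the martingale bounds, this proves the lemma. □

PROOF OF THEOREM 3.4. Let $\mathcal O$ be $\{x_*\}$ in case (i), and the orbit of $\bar x$ in case (ii). We claim that the set of points of $\mathcal V$ attracted to $\mathcal O$ is relatively open, and that the attraction is locally uniform.

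In case (i), this is Theorem 3.1. In case (ii), take any attracted point. On a neighborhood of it in $\mathcal V$, the quantity $G$ is bounded. So $G\le B$ after some fixed time, by Lemma 3.5(ii). At a later time, the solution from the given point satisfies $0<n<\varepsilon_0$ and $I<\varepsilon_0$. Solutions from a smaller neighborhood are then in $\mathcal U$, with $n$ bounded below. They reach $\Sigma$ in bounded time, and Lemma 6.2 proves the claim.

For small $\epsilon$, let $\mathcal K$ be the set of points of $\mathcal V$ within distance $2\epsilon$ of $\mathcal O\cup\{x(0)\}$. This set is compact, and is attracted uniformly to $\mathcal O$. Choose $T$ such that $\Phi_t(\mathcal K)$ lies within $\epsilon$ of $\mathcal O$ for all $t\ge T$.

Apply Lemma 7.1 with intervals of length $2T$. On an event of probability tending to one, $x_N(kT)\in\mathcal K$ implies that $x_N$ is within $2\epsilon$ of $\mathcal O$ on $[(k+1)T,(k+2)T]$, and in particular that $x_N((k+1)T)\in\mathcal K$. By induction, $x_N$ stays within $2\epsilon$ of $\mathcal O$ on $[T,N^K]$.

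Part (i) follows, on using Lemma 7.1 also on $[0,T]$. Part (ii) follows from Lemma 7.1 with intervals of length $P$, and the continuity of $\Phi$ at the points of the compact set $\mathcal O$. □

**8. Examples.**

8.1. *Poisson, binomial and negative binomial transmission.* For these laws, $s\phi'(s)$ is proportional to $se^{-\theta s}$, $s(1-\theta s/k)^{k-1}$ and $s(1+\theta s/k)^{-k-1}$, respectively. Each of these is log-concave in $\log s$, and so is its integral with respect to $\log s$. Thus (2.3) holds.

If the negative binomial index satisfies $k\ge1$, then $\mathbf P[Y=0]\le1/(1+\theta)$ in all three cases, and hence $M\le1+\theta$. For $\theta\le1$, the equilibrium is therefore globally attractive for all $R>1$ and $\kappa\ge0$, and the law of large numbers holds uniformly up to time $N^K$. For any $\theta$ allowed by (2.2), the equilibrium is globally attractive when $R$ is close enough to one.

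8.2. *Clumped transmission.* Let $\mathbf P[Y\ge1]=\theta/M$. Given $Y\ge1$, let $Y$ be equal to $M$, or geometric with mean $M$, or one plus a Poisson variable with mean $M-1$. In each case,

$$\mathbf E\{(1-s)^Y\mid Y\ge1\}\le1/(1+Ms),$$

which is (2.4).

The simplest case is $\mathbf P[Y=M]=\theta/M=1-\mathbf P[Y=0]$, which also satisfies (2.3). Fix $\kappa=0$, $\theta\le1$ and $R>1$. Then the threshold and the equilibrium prevalence are the same for every $M$. For $M=1$ and $M=2$, every solution with some infection converges to $x_*$. For all large $M$, $x_*$ is linearly unstable, and a small introduction leads to a cycle of epidemics which the stochastic model follows up to time $N^K$.

REMARK. The theorems do not cover all parameter values. We have not shown that global stability persists all the way up to the linear threshold $\pi^2/2$. When $R\log\theta\ge1$ and $M$ is large, we prove instability but do not construct a cycle. The case $\theta\ge e$ is not treated.

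## APPENDIX

The following fact is known; see Nakata (2018), Section 2. We include the short proof.

LEMMA A.1. *The equation $\zeta+a\int_0^1e^{-\zeta r}\,dr=0$ has no root with $\operatorname{Re}\zeta\ge0$ if $0<a<\pi^2/2$. It has a root with $\operatorname{Re}\zeta>0$ if $a>\pi^2/2$.*

PROOF. A root with $\operatorname{Re}\zeta\ge0$ satisfies $|\zeta|\le a$. For $a\le1$, the integral then has positive real part, so there is no such root. As $a$ increases, roots can enter or leave the right half-plane only across the imaginary axis.

Zero is never a root, and the other roots solve $\zeta^2+a(1-e^{-\zeta})=0$. Hence $\zeta=iy$ is a root exactly when $y$ is an odd multiple of $\pi$ and $a=y^2/2$. Such a root is simple, and $d\zeta/da=2/(a-2iy)$ has positive real part. All crossings are therefore from left to right, and the first occurs at $a=\pi^2/2$. □
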